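# Global evolution of nonlinear spinor fields in the general Bianchi type-VI₀ spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a homogeneous spinor field coupled to the most general Bianchi type-VI₀ metric, assuming neither a diagonal metric nor a relation between shear and expansion. The non-diagonal components of the energy-momentum tensor then place no restriction on the spinor. Although the energy density has no definite sign, the momentum constraint and the Fierz identity combine curvature and spin into a sum of squares. This yields global results for large data. For the massive Dirac field, free or with a repulsive self-interaction, every solution ends in a crunch, approaches the Ellis–MacCallum dust Universe, or expands with the exponents (0,0,1). For chirally invariant nonlinearities, the sign of the leading subquartic coupling decides between eternal expansion and recollapse. We also find the late-time geometry and the exact threshold for isotropization.

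## I. INTRODUCTION

A self-interacting classical spinor field can imitate dust, radiation or dark energy, and it has long been used as a cosmological source [1–3]. It is not a perfect fluid, however. In an anisotropic spacetime its spin produces an energy flux and anisotropic stresses.

Saha [4] examined these terms for a diagonal Bianchi type-VI₀ metric and found that they force three components of the axial current to vanish. Taking the shear proportional to the expansion, he concluded that either the spinor invariants vanish, or the Universe expands or recollapses according to the sign of the couplings. Later studies also work with restricted metrics [5,6]. Hamiltonian reductions of non-diagonal Bianchi models with a spinor source go back to Henneaux [1,7] and Jantzen [8], and we claim no priority for such a reduction. The dynamics of the Einstein–Dirac system has been analysed under additional symmetry: by Finster and Hainzl [9], who found bouncing and periodic isotropic solutions, and by Esposito, Carloni and Vignolo [10] in the locally rotationally symmetric case.

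Type VI₀ is better understood for other sources. Orthogonal perfect fluids with barotropic index between 2/3 and 2 approach the Collins solution [11–13], which for dust is that of Ellis and MacCallum [14]. Heinzle and Ringström [15] treated the vacuum case. For collisionless matter, future stability is known for data near the attractors [16,17]. These results use energy conditions that the spinor field violates. We know of no global result for a spinor field in the general type-VI₀ spacetime.

Here we remove both the diagonal ansatz and the proportionality condition of [4]. The identity (3.9) takes the place of an energy condition, and the resulting classifications are Results 3–5 of Sec. IV.

## II. BASIC EQUATIONS

We consider Einstein's equations with a minimally coupled spinor field, and write $\kappa=8\pi G$ and $k=\kappa/4$. Positive constants $c,C,\epsilon$ may change from line to line. Unless stated otherwise they may depend on the solution.

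### A. Gravitational field

The metric is

$$ds^2=dt^2-g_{ij}(t)\,\omega^i\omega^j,\qquad \omega^1=e^{-mx_3}dx_1,\quad \omega^2=e^{mx_3}dx_2,\quad \omega^3=dx_3, \tag{2.1}$$

with $m>0$ and an arbitrary positive definite matrix $g_{ij}$. The volume scale is $V=\sqrt{\det g}$.

Let $e_0=\partial_t$, and let $e_a$ be an invariant orthonormal triad, parallel along $e_0$. Then [13,14]

$$[e_0,e_a]=-\theta_{ab}e_b,\qquad [e_a,e_b]=\varepsilon_{abd}n_{dc}e_c,\qquad \dot n=\theta n+n\theta-\vartheta n, \tag{2.2}$$

where $\theta$ and $n$ are symmetric and $\vartheta=\operatorname{tr}\theta=\dot V/V$. The connection is

$$\nabla_ae_0=\theta_{ab}e_b,\qquad \nabla_ae_b=\theta_{ab}e_0+\varepsilon_{bcd}\mu_{ad}e_c,\qquad \mu=\tfrac12\operatorname{tr}n-n. \tag{2.3}$$

In type VI₀ the eigenvalues of $n$ satisfy $n_1>0>n_2$ and $n_3=0$. We define $x,y$ and the scale factors by

$$n_1=\frac{me^{x}}{a_3},\qquad n_2=-\frac{me^{-x}}{a_3},\qquad a_{1,2}=e^{y\pm x/2},\qquad V=a_1a_2a_3,$$

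and put

$$u=\frac{n_1-n_2}{2}=\frac{me^{2y}}{V}\cosh x,\qquad v=\frac{n_1+n_2}{2}=\tau u,\qquad \tau=\tanh x. \tag{2.4}$$

In the eigenframe of $n$ we have $\mu=\operatorname{diag}(-u,u,v)$, and the spatial Ricci tensor is ${}^3R=\operatorname{diag}(2uv,-2uv,-2u^2)$.

### B. Spinor field

The Lagrangian is that of [4]:

$$L_{\rm sp}=\tfrac i2\left(\bar\psi\gamma^\alpha\nabla_\alpha\psi-\nabla_\alpha\bar\psi\gamma^\alpha\psi\right)-U,\qquad U=m_{\rm sp}S+F(K). \tag{2.5}$$

Here $S=\bar\psi\psi$, $P=i\bar\psi\gamma^5\psi$, and $K$ is one of $I=S^2$, $J=P^2$, $I\pm J$. We set $p=SU_S+PU_P-U$. We assume that $U(S,P)$ is $C^2$ on an open domain, and that $U$ and $p$ are bounded on its bounded subsets. The field is $\psi=\psi(t)\ne0$.

We write the Dirac representation with two commuting sets of Pauli matrices $\rho_a$ and $\Sigma_a$, so that $\gamma^0=\rho_3$, $\gamma^0\gamma^a=\rho_1\Sigma_a$ and $\gamma^5=-\rho_1$. With $(A^0,A_1,A_2,A_3)$ denoting the components of the axial current $\bar\psi\gamma^5\gamma^\alpha\psi$,

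$$(A^0,P,S)=\psi^\dagger(\rho_1,\rho_2,\rho_3)\psi,\qquad A_a=\psi^\dagger\Sigma_a\psi .$$

The Fierz identity reads

$$|A|^2:=A_aA_a=(A^0)^2+S^2+P^2. \tag{2.6}$$

The connection (2.3) gives

$$\nabla_0\psi=\dot\psi,\qquad \nabla_a\psi=\tfrac12\left(\theta_{ab}\rho_1-i\mu_{ab}\right)\Sigma_b\psi. \tag{2.7}$$

### C. Field equations

For $\phi=\sqrt V\psi$ the Dirac equation becomes

$$i\dot\phi=\left(-\tfrac v2\rho_1+U_P\rho_2+U_S\rho_3\right)\phi, \tag{2.8}$$

and $L_{\rm sp}=p$ on its solutions. The Einstein equations are

$$\tfrac12\left(\vartheta^2-\theta_{ab}\theta_{ab}\right)-u^2=\kappa T_{00},\qquad \varepsilon_{abc}(\theta n)_{bc}=\kappa T_{0a}, \tag{2.9}$$

$$\dot\theta_{ab}+\vartheta\theta_{ab}+{}^3R_{ab}=\kappa\left[T_{ab}-\tfrac12\delta_{ab}(T_{cc}-T_{00})\right]. \tag{2.10}$$

### D. Energy-momentum tensor of the spinor field

We have $T_{\alpha\beta}=\Theta_{(\alpha\beta)}-\eta_{\alpha\beta}L_{\rm sp}$, where $\Theta_{\alpha\beta}=\operatorname{Re}(i\bar\psi\gamma_\alpha\nabla_\beta\psi)$. Put $\hat A_{ab}=\varepsilon_{abc}A_c$. Equations (2.7) and (2.8) give

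$$\Theta_{00}=U+p-\tfrac v2A^0,\quad \Theta_{0a}=\tfrac12\mu_{ab}A_b,\quad \Theta_{a0}=\tfrac v2A_a,\quad \Theta_{ab}=\tfrac12(\hat A\theta-A^0\mu)_{ab}.$$

Hence

$$T_{00}=U-\tfrac v2A^0,\qquad T_{0a}=\tfrac14(2v\delta_{ab}-n_{ab})A_b,\qquad T_{ab}=p\,\delta_{ab}-\tfrac12A^0\mu_{ab}+\tfrac14[\hat A,\theta]_{ab}. \tag{2.11}$$

The energy density can thus be negative even when $U>0$.

## III. SOLUTION TO THE FIELD EQUATIONS

We first reduce the spinor and gravitational equations. We then derive the positivity property and the late-time form of the solutions.

### A. Solution to the spinor field equation

Let $s_a=VA_a$ and $r=V(A^0,P,S)$. The matrices $\Sigma_a$ commute with the matrix in (2.8), so $s$ is constant in the parallel frame. By (2.6), $|r|=|s|=\ell$ is a positive constant, and $|A|=\ell/V$. The Pauli algebra gives

$$\dot r_1=2(U_Pr_3-U_Sr_2),\qquad \dot r_2=2U_Sr_1+vr_3,\qquad \dot r_3=-2U_Pr_1-vr_2. \tag{3.1}$$

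In particular $U_S\dot r_3+U_P\dot r_2=\tfrac12v\dot r_1$, which can be written as

$$(VU)^{\cdot}=-p\dot V+\tfrac12v\dot r_1. \tag{3.2}$$

### B. Solution to the gravitational field equations

The eigenvalues of $n$ are distinct, so its eigenframe is smooth. We use that frame from now on. The momentum constraint in (2.9) gives

$$\theta_{23}=-kA_1,\qquad \theta_{31}=kA_2,\qquad \theta_{12}=-k\tau A_3. \tag{3.3}$$

Let $W$ be the antisymmetric angular velocity matrix of this frame. The derivative of a matrix acquires the term $[W,\cdot\,]$, and $\dot s=-Ws$.

The diagonal part of the last equation in (2.2) gives $H_a:=\dot a_a/a_a=\theta_{aa}$ (no sum). Its non-diagonal part gives $W_{ab}(n_b-n_a)=\theta_{ab}(n_a+n_b)$. Together with (3.3) this means

$$W=k\hat A-\omega\hat e,\qquad \omega=k(1-\tau^2)A_3,\qquad \hat e_{ab}=\varepsilon_{ab3}.$$

Consequently

$$\dot s_1=\omega s_2,\qquad \dot s_2=-\omega s_1,\qquad \dot s_3=0, \tag{3.4}$$

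and (2.10) becomes

$$V^{-1}(V\theta)^{\cdot}=-{}^3R+\tfrac\kappa2(U-p)-2kA^0\mu+\omega[\hat e,\theta]. \tag{3.5}$$

The 12, 13 and 23 entries of $[\hat e,\theta]$ are $-\dot x$, $\theta_{23}$ and $-\theta_{13}$. The non-diagonal part of (3.5) therefore follows identically from (3.3) and (3.4).

Put $h=\dot y$ and $\delta=H_3-h$, so that $\vartheta=3h+\delta$. The diagonal part of (3.5) is

$$(Vh)^{\cdot}=\tfrac\kappa2V(U-p),\qquad (V\delta)^{\cdot}=Vf,\qquad (V\dot x)^{\cdot}=-4V\zeta, \tag{3.6}$$

where

$$f=2u(u-k\tau A^0),\qquad \zeta=uv-kuA^0+k^2\tau(1-\tau^2)A_3^2 .$$

The first constraint in (2.9) is

$$\tfrac13(\vartheta^2-\delta^2)=3h^2+2h\delta=\tfrac14\dot x^2+Q+\kappa U, \tag{3.7}$$

where

$$Q=u^2-2kvA^0+k^2\left(A_1^2+A_2^2+\tau^2A_3^2\right).$$

Let $\mathcal R=V^2(Q+\dot x^2/4)$. Since $s_3$ and $s_1^2+s_2^2$ are constant, (2.4) and (3.6) give

$$\dot{\mathcal R}=2V^2hf-2kvV\dot r_1. \tag{3.8}$$

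Multiply (3.7) by $V^2$. By (3.2), (3.6) and (3.8), both sides then have the derivative $\kappa V^2\vartheta(U-p)+2V^2hf$, so the constraint propagates.

Given a solution of (3.1), (3.6) and (3.7), one recovers $s$, the rotation of the frame, the triad and $\phi$ from linear differential equations on the same interval. We have obtained the following.

**Result 1.** *The Einstein–Dirac system for the metric (2.1) reduces to (3.1), (3.6) and (3.7). The non-diagonal components of $T_{\alpha\beta}$ determine the shear components (3.3) and impose no condition on the spinor.*

We call a solution *diagonal* if its metric has the form used in [4]. Then $x\equiv0$ and $\theta_{13}=\theta_{23}=0$, so (3.3) and (3.6) give $A_1=A_2=A^0=0$. These are the restrictions found in [4]. By (3.1), $VS$ and $VP$ are then constant.

We denote the maximal interval of existence by $(t_-,t_+)$. The reduced system is invariant under $t\to-t$, $r_2\to-r_2$.

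### C. Positivity and continuation of the solutions

Inserting (2.6) into $Q$ gives the identity on which the rest of the paper depends:

$$\boxed{\,Q=(u-k\tau A^0)^2+k^2\tau^2(S^2+P^2)+k^2(1-\tau^2)(A_1^2+A_2^2)\ \ge 0.\,} \tag{3.9}$$

The sign uses $|\tau|<1$, that is, $n_1n_2<0$.

Let $\chi=(S^2+P^2)/|A|^2=1-r_1^2/\ell^2$. Minimizing the right side of $Q\ge u^2-2uk\tau A^0+k^2\tau^2|A|^2$ over $\tau$ gives the first of the bounds

$$Q\ge\chi u^2,\qquad u\le\sqrt Q+k|A|,\qquad |f|\le2u\sqrt Q,\qquad f\ge-\tfrac12k^2|A|^2. \tag{3.10}$$

The others follow from (3.9) and the definition of $f$. From (3.6) and (3.7) we also obtain

$$\vartheta^2\ge3\kappa U,\qquad \dot\vartheta+\vartheta^2=f+\tfrac{3\kappa}2(U-p), \tag{3.11}$$

$$2\dot h+3h^2=-\Pi,\qquad \Pi:=Q+\tfrac14\dot x^2+\kappa p. \tag{3.12}$$

Differentiating (2.4) gives

$$\dot u=v\dot x-H_3u,\qquad \dot v=u\dot x-H_3v. \tag{3.13}$$

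Suppose that $t_+<\infty$ and $V\ge c$ on $[t_0,t_+)$. Then $|A|,U,p$ are bounded and $Q\le\vartheta^2/3+C$. By (3.10) and (3.11),

$$\dot\vartheta\le-\tfrac13\vartheta^2+C|\vartheta|+C\le C.$$

Thus $\vartheta$ and $V$ are bounded above. Also $\ddot V=V(\dot\vartheta+\vartheta^2)\ge-C$, so $\vartheta$ is bounded below. Now (3.7) bounds $\delta,\dot x,Q$, and hence $u,x,y$. This proves the following.

**Continuation criterion.** *If $t_+<\infty$, then either $\liminf_{t\to t_+}V=0$, or $V,H_a,u$ remain bounded while $(S,P)$ comes arbitrarily close to the boundary of the domain of $U$.*

### D. Late-time solution

Consider a solution on $[t_0,\infty)$ with $\vartheta>0$, $V\to\infty$ and

$$U=U_*V^{-2\nu}\left(1+O(V^{-\epsilon})\right),\qquad p=\left(2\nu-1+O(V^{-\epsilon})\right)U, \tag{3.14}$$

where $U_*>0$ and $0\le\nu<1$. These hypotheses will be verified for each model in Sec. IV.

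Let a prime denote $d/dw$, where $w=\ln V$, and let $\approx$ denote equality up to $O(e^{-\epsilon w})$. Define

$$(D,X,\hat u,\hat v)=\frac{(\delta,\dot x,u,v)}{\vartheta},\qquad \Omega=\frac{3\kappa U}{\vartheta^2},\qquad \mathcal G=1+\frac{\dot\vartheta}{\vartheta^2}.$$

By (3.11), $|A|/\vartheta=O(V^{\nu-1})\approx0$. By (3.7), (3.10) and (3.11), all these variables are bounded for large $w$, and $|D|\le1$. The equations become

$$1\approx D^2+\tfrac34X^2+3\hat u^2+\Omega,\qquad \mathcal G\approx2\hat u^2+(1-\nu)\Omega,$$

$$D'\approx2\hat u^2-\mathcal GD,\qquad X'\approx-4\hat u\hat v-\mathcal GX. \tag{3.15}$$

Together with (3.13), they show that $D,X,\hat u,\hat v$ are Lipschitz in $w$.

We adapt the monotone function known for perfect fluids [13,18]. Set

$$\beta=\max\left\{0,\tfrac12(3\nu-1)\right\},\qquad E=\vartheta\,(1-\beta D)\left(V^\nu a_3^\beta\right)^{1/(1+\beta)}.$$

For $\nu\ge1/3$, (3.15) gives

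$$(1-\beta D)\mathcal G-\beta D'\approx\mathcal G-2\beta\hat u^2\approx\tfrac23(1-\beta)\left(1-D^2-\tfrac34X^2\right). \tag{3.16}$$

Since $(\ln a_3)'=(1+2D)/3$ and $\nu=(1+2\beta)/3$, we have

$$(\ln E)'=\mathcal G-\frac{\beta D'}{1-\beta D}-\frac{2(1-\beta D)}{3(1+\beta)}.$$

Using $(1-\beta D)^2-(1-\beta^2)(1-D^2)=(D-\beta)^2$, we find

$$(1-\beta D)(\ln E)'\approx-\frac{2(D-\beta)^2}{3(1+\beta)}-\frac{1-\beta}{2}X^2. \tag{3.17}$$

For $\nu<1/3$ we have $\beta=0$, and (3.15) gives directly

$$(\ln E)'\approx-(1-3\nu)\hat u^2-(1-\nu)\left(D^2+\tfrac34X^2\right). \tag{3.18}$$

In both cases $E$ is bounded away from zero. Indeed,

$$E^{1+\beta}=(1-\beta D)^{1+\beta}(\vartheta V^\nu)(\vartheta a_3)^\beta,$$

where $\vartheta V^\nu\ge c$ by (3.11) and $\vartheta a_3\ge m/\hat u\ge c$. The errors in (3.17) and (3.18) are integrable in $w$, so $(D-\beta)^2+X^2$ is integrable. Being Lipschitz, it tends to zero.

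By (3.15), $D'$ and $X'$ are Lipschitz functions up to exponentially small errors. Since $D$ and $X$ converge, Barbalat's lemma gives $D',X'\to0$. Thus $2\hat u^2-\beta\mathcal G\to0$ and $\hat u\hat v\to0$.

If $\beta=0$, it follows that $\hat u\to0$, $\Omega\to1$ and $\mathcal G\to1-\nu$. If $\beta>0$, (3.16) gives $\mathcal G\to\frac23(1-\beta)=1-\nu$. Then $\hat u$ has a positive limit and $\hat v\to0$.

**Result 2.** *Under the hypotheses of this subsection,*

$$\frac{\dot\vartheta}{\vartheta^2}\to-\nu,\qquad \frac{\theta_{ab}}{\vartheta}\to\tfrac13\operatorname{diag}(1-\beta,1-\beta,1+2\beta),\qquad \frac{u^2}{\vartheta^2}\to\frac{\beta(1-\beta)}3,\qquad \Omega\to1-\beta. \tag{3.19}$$

*The expansion becomes isotropic if and only if $\nu\le1/3$. For $1/3<\nu<1$ we have $x\to0$, and the limit is the Collins solution, with $tH_{1,2}\to(1-\nu)/(2\nu)$ and $tH_3\to1$.*

The case $\nu=0$ gives an analogue of Wald's no-hair theorem [19] without its energy conditions. Let $U$ be $C^2$ and positive on the closed disc $S^2+P^2\le|A(t_0)|^2$, and let $\vartheta(t_0)>0$. By (3.11), $\vartheta\ge c$ afterwards and $(S,P)$ stays in the disc. The solution is therefore future global, and (3.14) holds with $\nu=0$. Hence $\vartheta^2\to3\kappa U(0,0)$, and the shear and spatial curvature tend to zero.

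## IV. INFLUENCE OF THE MASS AND NONLINEARITY ON THE SOLUTIONS

As in [4], we now take a finite sum

$$F=\sum_j\lambda_jK^{\nu_j},\qquad \nu_j>0. \tag{4.1}$$

By a *crunch* we mean that $t_+<\infty$ and $V\to0$ as $t\to t_+$.

### A. Sign of the coupling constants

We treat two families together, both with $K>0$:

- all solutions with $m_{\rm sp}=0$ and the chirally invariant choice $K=I+J$;
- all diagonal solutions, with any mass and any choice of $K$.

In the first family (3.1) gives $\dot r_1=0$, and in the second $r_1=0$. In both, $\chi$ is a positive constant and $K\propto V^{-2}$. Counting the mass as a term of exponent $1/2$ and collecting equal powers, we can write

$$U=\sum_jc_jV^{-2\nu_j},\qquad p=\sum_j(2\nu_j-1)c_jV^{-2\nu_j},\qquad 0<\nu_1<\nu_2<\dots,\quad c_j\neq0. \tag{4.2}$$

In the first family $c_j$ has the sign of $\lambda_j$. In both families the continuation criterion shows that a finite $t_+$ requires $\liminf V=0$.

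Let $c_1>0$, and choose $V_*$ so that $U>0$ for $V>V_*$. If the solution is expanding at some $V>V_*$, then $\dot V\ge V\sqrt{3\kappa U(V)}$ from that moment on. Hence $t_+=\infty$ and $V\to\infty$, and Result 2 applies when $\nu_1<1$.

If all $c_j$ are positive, $\vartheta$ never vanishes and $|\dot V|\ge cV^{1-\nu_1}$. The volume then reaches zero in finite time in the contracting direction.

Now let $c_1<0$ and $\nu_1<1$. Put $B(V)=-\kappa V^2U$ and $Y=Vh$. Equations (3.6)–(3.8) and (3.10) give

$$\dot Y=-\tfrac12B_V,\qquad 2Y\dot V=3Y^2+\mathcal R-B,\qquad \mathcal R\ge\chi m^2e^{4y},\qquad |\dot{\mathcal R}|\le\frac{4|h|}{\sqrt\chi}\mathcal R. \tag{4.3}$$

Both $B$ and $VB_V$ tend to infinity with $V$. Choose $V_*>0$ so that $B,B_V>0$ for $V\ge V_*$. We examine two situations:

1. The solution stays in $V\ge V_*$ on $[t_0,t_+)$.
2. All $c_j<0$ and all $\nu_j<1$. Then $B,B_V>0$ for every $V$, and $B\to0$ as $V\to0$.

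In either situation $Y$ decreases strictly. Suppose it stays positive. Then $y$ increases, so $\mathcal R\ge\mathcal R_0>0$, and $\dot V>0$ whenever $B<\mathcal R_0$. Thus $V\ge c$ in both situations, and $t_+=\infty$.

It follows that $\dot Y\le-c/V$, whence $\int^\infty dt/V<\infty$. Since $\dot y=Y/V$, the function $y$ is bounded, and by (4.3) so is $\mathcal R$. But then $\dot V<0$ whenever $B$ is large, so $V$ is bounded. This contradicts $\int^\infty dt/V<\infty$.

Therefore $Z=-Y$ is eventually positive and increasing. By (4.3),

$$\left(\frac BZ+3Z\right)^{\!\cdot}=-\frac{B_V\mathcal R}{2Z^2}\le0,$$

so $Z$, $B$ and $V$ are bounded above. If $V$ were also bounded away from zero, we would have $t_+=\infty$ and $\dot Z\ge c$, which is impossible. This excludes the first situation.

In the second situation $\inf V=0$, so $B<Z^2$ at some moment. From then on $\dot V\le-Z\le-c$, and the solution ends in a crunch. Time reversal gives the same conclusion at $t_-$.

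**Result 3.** *For both families:*

*(i) If all $c_j>0$, then up to time reversal $V$ increases from zero at a finite $t_-$ to infinity at $t_+=\infty$.*

*(ii) If $\nu_1<1$, the sign of $c_1$ decides the fate of a large Universe. For $c_1>0$, every solution expanding at some $V>V_*$ expands forever and obeys (3.19) with $\nu=\nu_1$. For $c_1<0$, every solution with $V\ge V_*$ at some moment later has $V<V_*$.*

*(iii) If all $c_j<0$ and all $\nu_j<1$, every solution has a finite lifetime, with $V\to0$ at both ends.*

### B. Massive field with repulsive self-interaction

For a massive field in a non-diagonal metric, $VS$ is not conserved and can change sign. We take

$$K\in\{I,J,I+J\},\qquad \lambda_j\ge0,\qquad \nu_j\ge1, \tag{4.4}$$

which includes the free Dirac field. We assume either $m_{\rm sp}>0$, or $m_{\rm sp}=0$ with $\chi$ a positive constant.

Now $U$ is $C^2$ on the whole plane and $p\ge0$, so $\Pi\ge0$. By (3.12), $h$ is non-increasing and $e^{3y/2}$ is concave. In particular, $h<0$ at any moment forces $t_+<\infty$.

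*An auxiliary estimate.* Shift time so that $1\in(t_-,t_+)$, and suppose $h\ge0$ on $[1,t_+)$. Since $\Pi\le-2\dot h$, integration by parts gives

$$\int_1^t t'\,\Pi\,dt'\le C+2y(t). \tag{4.5}$$

Suppose also that $y$ is bounded, and let $\Delta(t)=1+\max_{[1,t]}|V\delta|$. From $(Ve^{-3y})^{\cdot}=V\delta\,e^{-3y}$ we get $V\le Ct\Delta$. By (3.6) and (3.10), $|(V\delta)^{\cdot}|\le2VQ+2k\ell\sqrt Q$. Hence

$$\Delta(t)\le C+C\int_1^t\sqrt Q\,dt'+C\int_1^tt'Q\,\Delta\,dt'.$$

By (4.5), $tQ$ is integrable. The Cauchy–Schwarz and Gronwall inequalities then yield

$$|V\delta|\le C\sqrt{1+\ln t},\qquad V\le Ct\sqrt{1+\ln t}. \tag{4.6}$$

*Solutions with finite $t_+$.* If $h\ge0$ throughout, then $h$ and $y$ are bounded, and (4.6) bounds $|\dot V|=|V\delta+3hV|$. If $h(t_1)<0$, then (3.7) gives $2h\dot V\ge\kappa VU\ge-\kappa m_{\rm sp}\ell$, so $\dot V\le C$ for $t\ge t_1$. In both cases $V$ has a limit at $t_+$. By the continuation criterion that limit is zero.

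*Growth of $a_1a_2$.* From now on let $t_+=\infty$, with $0\in(t_-,\infty)$. Concavity of $e^{3y/2}$ and (3.12) give

$$0\le h\le\frac2{3t},\qquad \int_t^\infty\Pi\,dt'\le\frac4{3t}. \tag{4.7}$$

We show that $y\to\infty$. Otherwise (4.6) holds and $Q\ge\chi u^2\ge c\chi/V^2$, so that (4.5) implies

$$\int_1^\infty\frac{\chi\,dt}{t(1+\ln t)}<\infty. \tag{4.8}$$

This is impossible if $\chi$ is a positive constant.

If $m_{\rm sp}>0$, note that $K\le\chi\ell^2/V^2\le CQ$. Also (4.4) gives $|F_S|+|F_P|\le C(\sqrt K+p)$, and (3.10) gives $|v|(r_2^2+r_3^2)^{1/2}\le\ell\sqrt Q$. Equations (3.1) therefore read

$$\dot r=2m_{\rm sp}(-r_2,r_1,0)+O\!\left(\sqrt\Pi+\Pi\right).$$

By (4.7), the integral of the error over $[t,t+\pi/m_{\rm sp}]$ tends to zero. On this interval $r$ is thus uniformly close to one full rotation about the third axis, over which the mean of $r_1^2$ is at most $\ell^2/2$. The mean of $\chi$ is then at least $\frac12-o(1)$, which again contradicts (4.8).

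*Decay rates.* Since $|A|/u\le\ell e^{-2y}/m\to0$, we have $Q/u^2\to1$ and $f/u^2\to2$. For large $t$, therefore, $V\delta$ increases and

$$\int_t^\infty\left(u^2+f+\dot x^2\right)dt'\le C_1/t. \tag{4.9}$$

If $\delta\le0$ for all large $t$, then $V\le Ce^{3y}$. This gives $u\ge ce^{-y}\ge ct^{-2/3}$ by (4.7), contradicting (4.9). So $\delta>0$ eventually, and (3.6) gives

$$\dot\delta\le-\delta^2+f. \tag{4.10}$$

The function $d=\delta+\int_t^\infty f\,dt'$ satisfies $\dot d\le-\delta^2$ and $\delta\ge d-C_1/t$. If $L>C_1$ and $(L-C_1)^2>L$, it cannot cross $L/t$ from below. Taking $L$ large, we conclude that $\delta$, $H_3$ and $\vartheta$ are positive and $O(1/t)$.

Now (3.13), (4.9) and the Cauchy–Schwarz inequality give $\int_t^\infty(|\dot u|+|\dot v|)\,dt'\le C/t$. As $u$ is square integrable, its limit is zero. Hence

$$u\le C/t,\qquad a_3\ge m/u\ge ct,\qquad V\ge ct. \tag{4.11}$$

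*The asymptotic mass.* Equation (3.2) can be written as

$$\left(VU-\tfrac12vr_1\right)^{\cdot}=-p\dot V-\tfrac12\dot v\,r_1.$$

Since $p=O(V^{-2})$, the integral of the right side over $[t,\infty)$ is $O(1/t)$. There is thus a constant $M$ such that

$$VU=M+O(1/t),\qquad (Vh)^{\cdot}=\tfrac\kappa2M+O(1/t). \tag{4.12}$$

Because $h\ge0$, we have $M\ge0$.

Let $M>0$. The bound $\vartheta\le C/t$ gives $1/t=O(V^{-\epsilon})$, so (3.14) holds with $\nu=1/2$ and Result 2 applies.

Let $M=0$. Then $Vh=O(\ln t)$, and $(e^{2y})^{\cdot}=2Vh/a_3$ gives $e^{2y}=O(\ln^2t)$. By (4.5),

$$\int^tt'\left(f+\dot x^2\right)dt'=O(\ln\ln t),$$

so $x=o(\ln t)$ by the Cauchy–Schwarz inequality. Put $\Xi=\int_{t_1}^t\delta\,dt'=\ln a_3-y+\text{const}$, with $t_1$ large. Multiplying (4.10) by $t$ and integrating by parts, we get

$$\Xi^2\le\ln t\int_{t_1}^tt'\delta^2dt'\le\ln t\,\left[\Xi+O(\ln\ln t)\right].$$

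Thus $\limsup\,\ln a_3/\ln t\le1$, and (4.11) supplies the opposite bound.

Finally, if a solution existed for all real $t$, the positive concave function $e^{3y/2}$ would be constant. This contradicts $y\to\infty$.

**Result 4.** *Under the assumptions of this subsection, no solution exists for all real $t$. Every solution, whatever its initial metric and spinor, has exactly one of the following futures.*

*(a) It ends in a crunch.*

*(b) It exists for all later times, $VU\to M>0$, and it approaches the Ellis–MacCallum dust Universe:*

$$t\,\theta_{ab}\to\operatorname{diag}\left(\tfrac12,\tfrac12,1\right),\qquad x\to0,\qquad \Omega\to\tfrac34.$$

*(c) It exists for all later times, $VU\to0$, the product $a_1a_2$ diverges but is $O(\ln^2t)$, and*

$$\frac{(\ln a_1,\ln a_2,\ln a_3)}{\ln t}\to(0,0,1).$$

For $m_{\rm sp}=0$ we have $VU=O(1/V)$, so (b) cannot occur. Case (c) therefore gives the late-time behaviour in Result 3(i) for the chirally invariant family with $\nu_1\ge1$.

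### C. Massive field with dark-energy terms

The main example of [4] contains a term with $\nu_j<1/2$, whose pressure is negative. We therefore consider

$$U=m_{\rm sp}S+\sum_j\lambda_jS^{2\nu_j},\qquad m_{\rm sp},\lambda_j,\nu_j>0, \tag{4.13}$$

on the domain $S>0$. The sum may be empty. Put

$$\nu=\min\{\tfrac12,\nu_j\},\qquad \alpha=\min\{\tfrac13,\nu\},\qquad z=S/|A|=VS/\ell\in(0,1].$$

By (3.11), $\vartheta$ never vanishes, and we take $\vartheta>0$.

We have $U-p\le2(1-\nu)U$, $U_S\ge m_{\rm sp}$ and $|SU_{SS}|\le CU_S$. Equations (3.7), (3.10) and (3.11) give

$$\dot\vartheta\le-\alpha\vartheta^2+2k|A|\vartheta,\qquad k|A|\le\frac{\vartheta^2}{12\,m_{\rm sp}z}. \tag{4.14}$$

Suppose that at some time $t_0$

$$\vartheta<\eta\,m_{\rm sp}z^2, \tag{4.15}$$

where $\eta\le\alpha/2$ is to be fixed. Until it is fixed, the constants $C$ depend only on the exponents.

Let $z_0,\vartheta_0$ be the values at $t_0$. As long as $z>z_0/2$ and $\vartheta<2\vartheta_0$, (4.14) gives $k|A|\le\eta\vartheta/3$ and

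$$\dot\vartheta\le-\tfrac\alpha2\vartheta^2. \tag{4.16}$$

By (3.7), (3.10) and (3.13), we then also have $u\le C\vartheta$ and $|\dot v|\le C\vartheta^2$.

Equations (3.1) give $\dot z=v\dot r_1/(2\ell U_S)$ and $|\dot S|/S\le\vartheta+|v|/z$. Hence

$$\left|\frac d{dt}\left(z-\frac{v\,r_1}{2\ell U_S}\right)\right|\le\frac12\left|\frac d{dt}\frac v{U_S}\right|\le\frac{C\vartheta^2}{m_{\rm sp}z_0}.$$

Integrating with the help of (4.16), we obtain

$$|z(t_2)-z(t_1)|\le\frac{C\vartheta(t_1)}{m_{\rm sp}z_0},\qquad t_2\ge t_1\ge t_0. \tag{4.17}$$

In particular $|z-z_0|\le C\eta z_0$. Fix $\eta$ so that $C\eta\le1/4$. The two assumed bounds then persist, and the continuation criterion gives $t_+=\infty$.

Since $\vartheta^2\ge c/V$, we have $V\to\infty$. By (4.16), $\vartheta=O(V^{-\alpha/2})$. By (4.17), $z=z_\infty+O(V^{-\alpha/2})$ with $z_\infty>0$. Thus (3.14) holds.

Suppose instead that (4.15) never holds. If $t_+<\infty$, the continuation criterion shows that $\dot z$ is bounded and $\liminf z=0$, so $z\to0$.

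If $t_+=\infty$, (4.14) gives $d\vartheta/dw\le-\alpha\vartheta+2k\ell e^{-w}$. Hence $\vartheta$ is bounded, and $\vartheta\to0$ if $V\to\infty$. If $V$ is bounded, then $\int^\infty\vartheta\,dt<\infty$ and $\dot\vartheta\le C$, so again $\vartheta\to0$. The failure of (4.15) now forces $z\to0$.

**Result 5.** *For the model (4.13), an expanding solution either has $VS\to0$ as $t\to t_+$, or satisfies (4.15) at some time. In the second case it expands forever, $VS$ has a positive limit, and (3.19) holds with $\nu=\min\{1/2,\nu_j\}$.*

Condition (4.15) is open and does not require the anisotropy to be small. Expanding diagonal solutions have constant $VS$, so they belong to the second case. Their late-time behaviour is therefore stable under all type-VI₀ perturbations of the metric and the spinor.

We can now show that all three cases of Result 4 occur for the free massive field. Fix $s=(0,0,\ell)$ and consider the data with $h>0$ and $me^{2y}>2k\ell$. They form a connected set, since (3.7) determines $\delta$ from the other variables.

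For these data $Q\ge u^2/4\ge c/V^2$ as long as $h\ge0$. A crunch with $h\ge0$ throughout would have bounded $\dot V$, hence $V\le C(t_+-t)$, contradicting (4.5). So (a) is equivalent here to $h$ becoming negative, which is an open condition. Case (b) is open by Result 5.

By Result 3, the diagonal solutions with $r=(0,0,-\ell)$ and $r=(0,0,\ell)$ realize (a) and (b), respectively. Two disjoint nonempty open sets cannot cover a connected set, so (c) occurs as well.

### D. The proportionality condition

The condition $\vartheta=N_3\sigma^3_3$ of [4] means $\delta=b\vartheta$ with $b=3/(2N_3)$, so that $a_3\propto V^{(1+2b)/3}$. For a diagonal solution, (3.6) and (3.11) then require

$$4(1-b)\frac{m^2}{a_3^2}=3b\kappa(U-p).$$

Thus $U-p$ must be a single power of $V$, and it can vanish only if $b=1$. The examples plotted in [4] have $b=1/2$, with $U-p$ either zero or a sum of three distinct powers. They solve the equation for $V$ but not the full Einstein system.

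Under the hypotheses of Result 2 the proportionality holds asymptotically, and its constant is fixed by the nonlinearity: $\delta/\vartheta\to\beta$. The positive-coupling example of [4] has $\nu=1/4$, so its expansion in fact becomes isotropic. The limit $-V\ddot V/\dot V^2\to\nu-1$ reported there agrees with (3.19).

## V. CONCLUSION

We have studied a spinor field in the general Bianchi type-VI₀ spacetime. The restrictions on the axial current found earlier come from the diagonal ansatz. Without it, the spin generates non-diagonal shear, which compensates the indefinite part of the energy density through (3.9).

For a massive field, free or with the repulsive interactions (4.4), this gives three possible futures for arbitrary initial data and excludes eternal or periodic solutions. For chirally invariant nonlinearities, and for all diagonal solutions with $K>0$, it shows that the leading coupling decides between expansion and recollapse when $\nu_1<1$. When the matter term behaves as $V^{-2\nu}$ with $\nu<1$, the expansion isotropizes for $\nu\le1/3$ and approaches the Collins solution otherwise.

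We have not determined the detailed structure of the singularities, nor whether case (c) has measure zero for a massive field. Non-diagonal solutions outside the classes treated above, such as massive fields with attractive couplings, also remain open.
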